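\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the cone theorem for almost complex $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhang's cone theorem for tamed almost complex $4$-manifolds, including the classification of the extremal rational curves. The wall crossing formula is used as a Riemann-Roch theorem and is applied to lattice points close to an extremal ray. The argument is the same for all manifolds and needs no knowledge of rational or ruled surfaces until the extremal curves have been found.
\end{abstract}

\maketitle

\section{Introduction}

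Mori's cone theorem \cite{Mor} says that the part of the cone of curves of a smooth projective variety on which the canonical class is negative is generated by rational curves. Zhang \cite{Z} found that in real dimension $4$ this does not depend on integrability. The purpose of this paper is to give a simpler proof of his theorem.

Let $M$ be a closed connected $4$-manifold with an almost complex structure $J$. We assume that $J$ is {\it tamed}: some symplectic form $\omega$ satisfies $\omega(v,Jv)>0$ for all $v\ne 0$. By a {\it curve} we always mean an irreducible $J$-holomorphic subvariety, that is, the image of a somewhere injective $J$-holomorphic map from a closed connected Riemann surface. Homology is identified with cohomology by Poincar\'e duality, and $\mathbb R^+=[0,\infty)$. The {\it curve cone}
$$A_J(M)=\Big\{\sum a_i[C_i] \ \Big|\ a_i\in\mathbb R^+,\ C_i \hbox{ curves}\Big\}\subset H^2(M;\mathbb R)$$
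consists of finite sums. Its closure is $\overline A_J(M)$, and $\overline A_J^{K_J\ge 0}(M)$ is the part of the closure on which the canonical class $K_J$ is non-negative.

A ray $R\subset \overline A_J(M)$ is {\it extremal} if $u,v\in \overline A_J(M)$ and $u+v\in R$ force $u,v\in R$. An {\it extremal rational curve} is a smooth rational curve $L$ which spans an extremal ray and has $-3\le K_J\cdot [L]<0$. The following is Theorem 1.1 of \cite{Z}.

\begin{theorem}\label{main}
Let $(M,J)$ be a tamed almost complex $4$-manifold.
\begin{enumerate}
\item[(i)] There are countably many extremal rational curves $L_i$ such that
$$\overline A_J(M)=\overline A_J^{K_J\ge 0}(M)+\sum\mathbb R^+[L_i].$$
\item[(ii)] If $\epsilon>0$ and $\omega$ is any symplectic form taming $J$, for instance an almost K\"ahler form, then only finitely many of the rays $\mathbb R^+[L_i]$ satisfy $(K_J+\epsilon[\omega])\cdot[L_i]\le 0$.
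\item[(iii)] A curve $C$ is an extremal rational curve exactly in the following cases:
\begin{enumerate}
\item[(1)] $C$ is a $-1$ rational curve;
\item[(2)] $M$ is an $S^2$-bundle over a surface (a minimal ruled surface or $\mathbb CP^2\#\overline{\mathbb CP^2}$) and $C$ is a fiber;
\item[(3)] $M=\mathbb CP^2$ and $C$ is a line.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof in \cite{Z} goes through the classification of symplectic $4$-manifolds. If $M$ is not rational or ruled, it uses the theorem that $2K_J$ is effective. For irrational ruled surfaces it computes in a homology basis, case by case, with the help of Kneser's degree inequality. For rational surfaces it uses an inductive description of the cone spanned by sphere classes and their normal forms under Cremona transformations.

None of these is needed below. We start from an arbitrary extremal ray $\mathbb R^+z$ of the closed cone with $K_J\cdot z<0$, and we distinguish three cases.
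\begin{itemize}
\item If $z$ is not nef, positivity of intersections puts a $-1$ rational curve on the ray.
\item If $z$ is nef and $z^2>0$, wall crossing shows that $z$ is an interior point of the cone. Hence $b_2=1$.
\item If $z$ is nef and $z^2=0$, wall crossing applied to lattice points near the ray shows that the ray is rational and that $b_2=2$.
\end{itemize}
These are the three cases of (iii), so existence and classification come out together. Besides the basic facts of Seiberg-Witten theory, which \cite{Z} also uses, we quote McDuff's theorem on symplectic spheres. It enters only at the end, to recognize the manifold in (2) and (3).

The idea of producing curves by wall crossing is taken from \cite{Z} and goes back to Liu \cite{Liu} and Ohta-Ono \cite{OO}. Non-vanishing results related to Lemma \ref{RR} are in \cite{LL01}, \cite[Proposition 2.1]{T11} and \cite[Section 2.4]{Z2}. The treatment of negative curves and of classes of positive square is the standard one for algebraic surfaces \cite[Section 1.3]{KM}. The closest model for the square zero case is the rationality lemma in Reid's notes \cite[D.3]{Reid}, which combines Riemann-Roch with rational approximation of the nef threshold. We approximate the extremal ray itself, which avoids nef thresholds, vanishing theorems and ampleness criteria.

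Section 2 contains the whole proof of Theorem \ref{main}. Section 3 gives two supplements: $\overline A_J^{K_J\ge 0}(M)$ may equally be read as the closure of $A_J(M)\cap\{K_J\ge0\}$, and the version of (i) with rational coefficients stated in \cite{Z} also holds.

\section{The Cone Theorem}

Fix a taming form $\omega$. We write $K=K_J$ and $A=A_J(M)$, and we use the same letter for a curve or a closed form and for its class. Let $\Lambda\subset H^2(M;\mathbb R)$ be the image of $H^2(M;\mathbb Z)$. It is a unimodular lattice. A class is {\it effective} if it is a sum, possibly empty, of classes of curves. It is {\it nef} if it pairs non-negatively with every curve, and hence with $\overline A$. A nonzero class spanning an extremal ray of $\overline A$ is called {\it extremal}.

We recall two facts from \cite[Appendix E]{MS}. First, distinct curves have non-negative intersection number. Second, by the adjunction inequality, $C^2+K\cdot C$ is an even integer which is at least $-2$, and it equals $-2$ exactly when $C$ is a smooth rational curve. In particular,
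\begin{equation}\label{adj}
\begin{array}{c}
\hbox{a curve with $C^2\le 0$ and $K\cdot C<0$ is smooth and rational,}\\
\hbox{and $(C^2,K\cdot C)=(-1,-1)$ or $(0,-2)$.}
\end{array}
\end{equation}

\subsection{The Seiberg-Witten invariant}

For $e\in H^2(M;\mathbb Z)$, let $SW(e)\in\mathbb Z$ be the Seiberg-Witten invariant of the canonical spin$^c$ structure twisted by $e$. When $b^+=1$ it is taken in the symplectic chamber. For $e\in\Lambda$ we use any integral lift.

When $b^+=1$, the number $b_1$ is even, because $1-b_1+b^+$ is even on an almost complex $4$-manifold. For $c\in H^2(M;\mathbb R)$ we then let $P(c)$ be the Pfaffian, in a basis of $H^1(M;\mathbb Z)$, of the skew form
$$(\alpha,\beta)\mapsto \tfrac12\langle c\cup\alpha\cup\beta,[M]\rangle .$$
If $b_1=0$ we put $P=1$. Thus $P$ is a polynomial in $c$ of degree at most $b_1/2$. We use the following published results.

\begin{enumerate}
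\item[(SW1)] $SW(0)=\pm1$. If $b^+>1$, then also $SW(K)=\pm 1$ \cite{T94}.
\item[(SW2)] If $SW(e)\ne0$, then $e$ is effective. This is SW=Gr \cite{T, LL99} together with Gromov compactness. For the passage from compatible to arbitrary tamed $J$, see the proof of \cite[Proposition 2.1]{T11}.
\item[(SW3)] If $b^+=1$ and $e^2-K\cdot e\ge0$, then
$$SW(e)\pm SW(K-e)=\pm P(2e-K).$$
This is the wall crossing formula \cite{LL95}, \cite[Section 4]{OT}, combined with conjugation symmetry \cite[Lemma 2.3]{LL01}.
\end{enumerate}

The next lemma is our substitute for Riemann-Roch and Serre duality. We never compute $P$. It is enough to know that it is nonzero at one point.

\begin{lemma}\label{RR}
Suppose $K$ is not effective. Then $b^+=1$, and if $b_2=1$ then $b_1=0$. Put $r=b_1/2+1$. If $e\in\Lambda$ satisfies $me^2\ge K\cdot e$ for $m=1,\dots,r$, then for one of these $m$ either $me$ or $K-me$ is effective.
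\end{lemma}

\begin{proof}
By (SW2) we have $SW(K)=0$. So (SW1) gives $b^+=1$, and (SW3) with $e=0$ gives $P(-K)\ne0$.

If $b_2=1$, the intersection form is definite. Since $(\alpha\cup\beta)^2=0$ for $\alpha,\beta\in H^1(M;\mathbb R)$, all products $\alpha\cup\beta$ vanish. Then $P(-K)\ne 0$ forces $b_1=0$.

The polynomial $m\mapsto P(2me-K)$ has degree less than $r$ and is nonzero at $m=0$. Hence it is nonzero at some $m\in\{1,\dots,r\}$. For this $m$ we have $(me)^2-K\cdot me\ge0$. By (SW3), $SW(me)$ or $SW(K-me)$ is nonzero, and (SW2) applies.
\end{proof}

A nef class on which $K$ is negative rules out the second alternative.

\begin{cor}\label{eff}
Let $z$ be a nef class with $K\cdot z<0$. Then $K$ is not effective, so Lemma \ref{RR} applies. If $e\in\Lambda$ satisfies
\begin{equation}\label{three}
K\cdot e\le 0,\qquad K\cdot e\le re^2,\qquad K\cdot z<r\,(z\cdot e),
\end{equation}
then $me$ is effective for some $1\le m\le r$, and in particular $e\in A$. If $z^2>0$, then $z$ is an interior point of $\overline A$.
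\end{cor}

\begin{proof}
An effective class pairs non-negatively with $z$, so $K$ is not effective. The inequalities
$$me^2\ge K\cdot e,\qquad z\cdot(K-me)<0$$
are affine in $m$ and hold at $m=0$ and $m=r$. So they hold for $1\le m\le r$. The second shows that $K-me$ is not effective, and Lemma \ref{RR} gives the claim about $me$.

If $z^2>0$, then $z$ lies in the open cone $\{e \mid e^2>0,\ K\cdot e<0,\ z\cdot e>0\}$. All lattice points of this cone satisfy \eqref{three}, so the cone is contained in $\overline A$.
\end{proof}

\subsection{Extremal rays}

We first collect the consequences of tameness and positivity of intersections.

\begin{lemma}\label{convex}
\begin{enumerate}
\item[(a)] There is a norm on $H^2(M;\mathbb R)$ with $\|x\|\le\omega\cdot x$ for all $x\in\overline A$. Every class in $\overline A$ is a finite sum of extremal classes.
\item[(b)] If $z$ is extremal and $C$ is a curve with $z\cdot C<0$, then $C^2<0$ and $z\in\mathbb R^+C$.
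\item[(c)] Every curve with $C^2<0$ is extremal.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose closed $2$-forms $\alpha_j$ representing a basis of $H^2(M;\mathbb R)$. Scale them so that $|\alpha_j(v,Jv)|\le\omega(v,Jv)$ for all $v$. Integration over curves shows that $\|x\|=\max_j|\alpha_j\cdot x|$ is a norm as required. Hence the convex set $\{x\in\overline A\mid\omega\cdot x=1\}$ is compact. By Minkowski's theorem \cite[Corollary 18.5.1]{Roc} it is the convex hull of its extreme points, and these are extremal classes.

(b) Write $z=\lim(a_nC+x_n)$, where $a_n\ge0$ and $x_n$ is a non-negative combination of curves other than $C$. By (a), $a_n$ and $x_n$ are bounded. Passing to a subsequence gives $z=aC+x$ with $a\ge0$, $x\in\overline A$ and $x\cdot C\ge0$. Now $z\cdot C<0$ implies $a>0$ and $C^2<0$. Since $z$ is extremal, $C$ lies on its ray.

(c) Write $C$ as a sum of extremal classes. One of them is negative on $C$, and by (b) it is a positive multiple of $C$.
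\end{proof}

The main step is to determine the nef extremal rays.

\begin{prop}\label{nef}
Let $z$ be a nef extremal class with $K\cdot z<0$. Then $\mathbb R^+z$ is spanned by a smooth rational curve $L$, and
$$(b_2,\ L^2,\ K\cdot L)=(1,1,-3)\quad\hbox{or}\quad(2,0,-2).$$
\end{prop}

\begin{proof}
Since $z$ is nef and lies in $\overline A$, we have $z^2\ge0$.

\medskip
\noindent{\bf Case 1: $z^2>0$.} By Corollary \ref{eff}, the extremal class $z$ is an interior point of $\overline A$. This is possible only if $b_2=1$. By Lemma \ref{RR}, $b_1=0$ and $r=1$, and therefore $K^2=2\chi+3\sigma=9$.

Let $H$ be the generator of $\Lambda$ on the ray $\overline A=\mathbb R^+z$. Then $H^2=1$ and $K=-3H$. The class $H$ satisfies \eqref{three}, so it is effective. The class of every curve is a positive integer multiple of $H$, so $H$ is the class of a single curve $L$. As $L^2+K\cdot L=-2$, this curve is smooth and rational.

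\medskip
\noindent{\bf Case 2: $z^2=0$.} Since the torus $H^2(M;\mathbb R)/\Lambda$ is compact, there are lattice points
$$p_n=t_nz+v_n\in\Lambda,\qquad t_n\to\infty,\quad v_n\to0$$
(Dirichlet's approximation theorem). We claim that for any such sequence,
\begin{equation}\label{claim}
\hbox{if $a\in\Lambda$ and $2r\,(z\cdot a)>K\cdot z$, then $a+p_n\in A$ for large $n$.}
\end{equation}
Indeed, put $e_n=a+p_n$. Using $z^2=0$ we find
$$\frac{K\cdot e_n}{t_n}\to K\cdot z,\qquad \frac{e_n^2}{t_n}\to 2\,z\cdot a,\qquad z\cdot e_n\to z\cdot a .$$
Since $K\cdot z<0$, $K\cdot z<2r(z\cdot a)$ and $K\cdot z<\frac12K\cdot z<r(z\cdot a)$, all three inequalities \eqref{three} hold for $e_n$ when $n$ is large. This proves \eqref{claim}.

We apply \eqref{claim} twice. First, since $z$ is nef, every $a$ as in \eqref{claim} has $z\cdot a=\lim z\cdot e_n\ge0$. So the nonzero subgroup $z\cdot\Lambda$ of $\mathbb R$ misses the interval $(K\cdot z/2r,\,0)$, and it is therefore cyclic. Rescale $z$ so that this subgroup is $\mathbb Z$. Then $z\in\Lambda$ by unimodularity.

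Now we may take $p_n=nz$. If $a\in\Lambda$ and $z\cdot a=0$, then both $nz+a$ and $nz-a$ lie in $A$ for large $n$. Their sum is on the extremal ray, so $a\in\mathbb Rz$. The hyperplane $z^\perp$ is spanned by lattice points, so $z^\perp=\mathbb Rz$ and $b_2=2$.

Finally, $a=0$ gives $z\in A$. By extremality, any curve $L$ occurring in an expression for $z$ lies on the ray. It has $L^2=0$ and $K\cdot L<0$, and \eqref{adj} completes the proof.
\end{proof}

\subsection{The cone theorem}

For part (iii) we need two cases of McDuff's classification of minimal pairs \cite{Mc}. Let $C$ be a symplectically embedded sphere in $(M,\omega)$ whose complement contains no symplectically embedded sphere of square $-1$. If $C^2=1$, then $M=\mathbb CP^2$ and $C$ is a line. If $C^2=0$, then $M$ is an $S^2$-bundle over a surface and $C$ is a fiber.

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $z$ be an extremal class with $K\cdot z<0$. If $z$ is not nef, its ray is spanned by a $-1$ rational curve, by Lemma \ref{convex}(b) and \eqref{adj}. If $z$ is nef, Proposition \ref{nef} applies. In both cases the ray is spanned by an extremal rational curve. Choose one such curve $L_i$ on each of these rays. There are countably many, because $\Lambda$ is countable.

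By Lemma \ref{convex}(a), any class in $\overline A$ is a finite sum of extremal classes. Each of them either lies in $\overline A^{K\ge0}$ or is a positive multiple of some $L_i$. This gives one inclusion, and the other is obvious.

(ii) Apply Lemma \ref{convex}(a) to the given form $\omega$. If $(K+\epsilon\omega)\cdot L_i\le0$, then $\|L_i\|\le\omega\cdot L_i\le3/\epsilon$. Only finitely many points of $\Lambda$ satisfy this bound.

(iii) Let $C$ be an extremal rational curve. If $C^2<0$, we are in case (1) by \eqref{adj}. Otherwise $C$ is nef, and its class is a positive multiple of the class $L$ of Proposition \ref{nef}. If $b_2=1$, the multiple is an integer, and $K\cdot C\ge-3$ gives $C^2=1$. If $b_2=2$, then $C^2=0$ and $C^\perp=\mathbb RC$. In neither case does $C^\perp$ contain a class of square $-1$. McDuff's theorem then gives (3) and (2) respectively.

Conversely, in cases (1), (2), (3) the curve $C$ is a smooth rational curve of square $-1,0,1$, so $K\cdot C=-1,-2,-3$. In case (1) it is extremal by Lemma \ref{convex}(c). In case (3) it is extremal because $\overline A$ is a single ray. In case (2), $C$ is nef and $b_2=2$, so $C^\perp=\mathbb RC$. If $u,v\in\overline A$ and $u+v\in\mathbb R^+C$, then $u\cdot C=v\cdot C=0$. Hence $u,v\in\mathbb RC\cap\overline A=\mathbb R^+C$.
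\end{proof}

\begin{remark}\rm
The theorem of Liu \cite{Liu} and Ohta-Ono \cite{OO}, that a minimal symplectic $4$-manifold with $K\cdot\omega<0$ is $\mathbb CP^2$ or ruled, is now a consequence rather than an input. By Corollary \ref{eff} the nef class $\omega$ lies in $\overline A$. So some $L_i$ exists, and minimality excludes case (1).
\end{remark}

\begin{remark}\rm
According to the recent preprint \cite{OAI}, every tamed $J$ on a closed $4$-manifold is almost K\"ahler. We have not used this. Granting it, one needs (SW2) only for compatible $J$.
\end{remark}

\section{The positive part and rational coefficients}

This section is not needed for Theorem \ref{main}. We use the light cone lemma \cite[Lemma 3.1]{LL01}: if $b^+=1$, $x\ne0$, $x^2\ge0$ and $x\cdot y=0$, then $y^2\le0$, with equality only if $y\in\mathbb Rx$.

Write $A^+=\{x\in A\mid K\cdot x\ge0\}$. We first show that the two possible meanings of $\overline A^{K\ge0}$ agree.

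\begin{prop}\label{closure}
Every $x\in\overline A$ with $K\cdot x\ge0$ lies in the closure of $A^+$.
\end{prop}

\begin{proof}
If some curve $D$ has $K\cdot D>0$, then $x+tD$ is in the closure of $A^+$ for all $t>0$, and we let $t\to0$. So assume that $-K$ is nef. Then $K\cdot x=0$, and by Lemma \ref{convex}(a) we may assume that $x$ is extremal.

Suppose $K\in A$. A curve with $K\cdot C<0$ occurs in every expression for $K$, so there are finitely many such curves. Write $x=\lim(y_n+w_n)$, where $y_n\in A$, $K\cdot y_n=0$ and $w_n$ is a non-negative combination of these curves. Then $K\cdot w_n\to0$, so $w_n\to0$ and $x=\lim y_n$.

Suppose $K\notin A$, so that Lemma \ref{RR} applies. We claim that $K^2\ge0$. Otherwise $K^\perp$ contains a class of positive square, which we may take to be positive on $\omega$. Perturbing and scaling it gives $e\in\Lambda$ with
$$e^2\ge K\cdot e>0,\qquad \omega\cdot e>|\omega\cdot K| .$$
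No class $K-me$ with $m\ge1$ is effective, so $e\in A$ by Lemma \ref{RR}. This contradicts the nefness of $-K$.

If $x$ is not nef, it is a multiple of a curve by Lemma \ref{convex}(b), and we are done. Otherwise $x^2\ge0$, and the light cone lemma gives $K^2=0$ and $x\in\mathbb RK$. By Lemma \ref{RR} with $e=-K$, either $-mK$ or $(m+1)K$ is effective for some $m\ge1$. As $K\notin A$, we get $-K\in A$. Hence $x\in\mathbb R^+(-K)\subset A^+$.
\end{proof}

\begin{prop}
Let $\mathbb Q^+=\mathbb Q\cap\mathbb R^+$. Then
$$\overline A\cap H^2(M;\mathbb Q)=\big(\overline A^{K\ge0}\cap H^2(M;\mathbb Q)\big)+\sum\mathbb Q^+[L_i].$$
\end{prop}

\begin{proof}
Let $B$ be the convex cone generated by the $L_i$ and the rational classes in $A^+$. It contains $A^+$, which is a union of rational polyhedral cones. So $\overline B=\overline A$ by Theorem \ref{main}(i) and Proposition \ref{closure}. By \eqref{adj} and Lemma \ref{convex}(c), $B$ contains all curves of negative square. A rational class in $B$ is a non-negative combination of linearly independent generators. The coefficients are then rational, so the class belongs to the right-hand side.

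Let $x\in\overline A$ be rational. By Lemma \ref{convex},
$$x=z+\sum c_jC_j,$$
where $z\in\overline A$ is nef, $c_j\ge0$, and the $C_j$ are distinct curves of negative square. We follow Bauer's construction of the Zariski decomposition \cite{Bau}. Keeping the $C_j$ fixed, choose such an expression with $\sum c_j$ minimal, and discard the terms with $c_j=0$.

Then $z\cdot C_j=0$, since otherwise a small multiple of $C_j$ could be moved into $z$. Also, the matrix $(C_j\cdot C_k)$ is invertible. If not, some $\sum d_jC_j$ with at least one $d_j>0$ is orthogonal to all $C_k$. Then $\sum_{d_j>0}d_jC_j$ is nef by positivity of intersections, and a small multiple of it could be moved into $z$. The equations $x\cdot C_k=\sum c_jC_j\cdot C_k$ now show that the $c_j$, and hence $z$, are rational.

If $K\cdot z\ge0$ we are done. If $K\cdot z<0$, then $b^+=1$, and it suffices to show $z\in B$. If $z^2>0$, then $z$ is an interior point of $\overline B$ by Corollary \ref{eff}, so it lies in the convex set $B$. If $z^2=0$, write $z$ as a sum of extremal classes $z_j$. Since $z$ is nef, $z\cdot z_j=0$ for all $j$. By the light cone lemma, either $z_j^2<0$ or $z_j\in\mathbb R^+z$. In the first case $z_j$ is not nef, so it is a positive multiple of a curve of negative square. In the second it is a positive multiple of some $L_i$. Thus $z\in B$.
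\end{proof}

\end{document}
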